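\documentclass{amsart}
\usepackage{amsmath, amssymb}
\title{Growth rates of extremal Betti numbers of Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\tilde{\beta}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{abstract}
The largest $p$-th Betti number of a Vietoris-Rips complex on $n$ points in the plane is shown to have order $n^{\lceil p/2\rceil}$. In $\R^d$ it is shown to be $n^{p-\Theta(1/d)}$ for each fixed $p\geq 2$. Examples with superlinear second Betti number are given in $\R^3$.
\end{abstract}


\maketitle

\section{Introduction}
This paper asks how many holes a Vietoris-Rips complex can have. For a finite set $S\subset\R^d$, the \textit{Rips complex} $R(S)$ has as its faces the subsets of $S$ of diameter at most $1$. It is a standard model for the shape of a point cloud. We write $\B_p$ for the reduced Betti numbers over an arbitrary fixed field and study
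$$M_{p,d}(n):=\max\{\B_p(R(S)): S\subset\R^d,\ |S|\leq n\}.$$
Here $p$ and $d$ are fixed, and implied constants may depend on them.

This function was introduced by Goff \cite{Goff}. He proved that $M_{1,d}(n)=O(n)$ and that, for $p\geq2$,
$$M_{p,2}(n)=O(n^{p-1}),\qquad M_{p,d}(n)=o(n^p).$$
His examples give $M_{2k-1,2}(n)=\Omega(n^k)$ and $M_{p,5}(n)=\Omega(n^{(p+1)/2})$. To our knowledge none of these bounds has been improved, and his upper bounds are still the ones quoted in \cite{EKK,EP}. Several neighboring problems have been solved in the meantime. Among all flag complexes the maximum has order $n^{p+1}$ and is attained by Tur\'an graphs \cite{BB}. For \v{C}ech complexes in $\R^d$ and $p<d$, Edelsbrunner and Pach \cite{EP} showed that it has order $n^{\min\{p+1,\lceil d/2\rceil\}}$. Only $O(n)$ classes of a Rips complex can persist over a fixed range of scales \cite{EKK}.

We settle the problem in the plane by proving that
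$$M_{p,2}(n)=\Theta(n^{\lceil p/2\rceil})\quad\text{for all }p\geq1.$$
In every dimension we replace $o(n^p)$ by a power saving, and we show that the saving is of the right order in $d$. That is, for fixed $p\geq2$ the growth exponent of $M_{p,d}(n)$ is $p-\Theta(1/d)$. For instance,
$$\Omega\big(n^{2-2/(\lfloor d/2\rfloor+1)}\big)\leq M_{2,d}(n)\leq O\big(n^{2-1/d}\big)\quad\text{for }d\geq4.$$
We do not determine the exact exponent for any $p\geq2$ and $d\geq3$.

The paper is arranged as follows. Section \ref{prelim} contains two reductions. The planar theorem is proved in Section \ref{plane}. In Section \ref{Hom2} we bound $M_{2,d}(n)$ from above and show that $M_{2,3}(n)=\Omega(n\log n/\log\log n)$, so that the linear bound on the second Betti number does not extend beyond the plane. Section \ref{Hom3} gives upper and lower bounds for all $p$ and $d$, with explicit dependence on both. In Section \ref{quasi} we show that for quasi-Rips complexes there is no power saving when $d\geq p$. The upper bounds come from deleting points whose neighborhoods are almost contained in other neighborhoods, and from cuttings. The main lower bound comes from realizing graphs of Ruzsa-Szemer\'edi type by distances.

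\section{Definitions and preliminaries}
\label{prelim}
Two distinct points of $S$ are \textit{adjacent} if their distance is at most $1$. A \textit{clique} is a set of pairwise adjacent points. We write $N(u)$ for the set of points adjacent to $u$, $N[u]:=N(u)\cup\{u\}$, and $N(G):=\bigcap_{u\in G}N(u)$. The clique complex of a graph $G$ is $X(G)$. The empty set is a face of dimension $-1$. If every point of $S$ is adjacent to every point of $S'$, then $R(S\cup S')$ is a join, and the K\"unneth formula gives $\B_{i+j+1}(R(S\cup S'))\geq\B_i(R(S))\B_j(R(S'))$.

Suppose that $\F$ consists of the faces of a complex that are not in some subcomplex. Then $\F$ is the basis of a relative chain complex, and $\beta_p(\F)$ denotes the dimension of its $p$-th homology. To \textit{filter} $\F$ is to divide it into ordered levels so that the boundary map never raises the level. By the long exact sequence, $\beta_p(\F)$ is at most the sum of $\beta_p$ over the levels.

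Let $B_q(n)$ be the maximum of $\B_q(R(S))$ over sets $S\subset\R^d$ with at most $n$ points and diameter at most $3$. Then $B_{-1}(n)=1$, $B_q(n)\leq M_{q,d}(n)$, and $B_0(n)=O(1)$, since such a set is a union of $O(1)$ cliques. The first inequality below is from \cite{Goff}.

\begin{lemma}
\label{Link}
Let $u\in S$ and $p\geq0$. Then $\B_p(R(S))\leq\B_p(R(S-u))+\B_{p-1}(R(N(u)))$. If $p\geq1$ and $u'\in N(u)$, then
$$\B_p(R(S))\leq\B_p(R(S-u))+\big|N[u]\setminus N[u']\big|\cdot B_{p-2}(|S|).$$
\end{lemma}
\begin{proof}
The faces that contain $u$ span the augmented chain complex of $R(N(u))$, shifted by one. This gives the first inequality. Now use it to remove the points of $N[u]\setminus N[u']$ from $N(u)$ one at a time. What remains is a cone with apex $u'$.
\end{proof}

In particular $B_q(n)=O(n^q)$ for $q\geq0$. We call $|N[u]\setminus N[u']|$ the \textit{cost} of deleting $u$ \textit{by way of} $u'$. In a sequence of deletions, each cost is computed in the set that remains at that time.

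Call a finite set $T$ \textit{$(m,\eta)$-clustered} if it has diameter at most $1+2\eta$ and is partitioned into at most $m$ \textit{clusters}, each of diameter at most $\eta$.

\begin{lemma}
\label{Local}
Fix $p\geq1$, $e\geq1$ and $0<\eta\leq1$. Suppose that $\B_q(R(T))=O(|T|^e)$ for all $1\leq q\leq p$ and all $(p+1,\eta)$-clustered $T\subset\R^d$. Then $M_{p,d}(n)=O(n^e)$.
\end{lemma}
\begin{proof}
Tile $\R^d$ by half-open cubes of diameter $\eta$. For a face $F$ of $R(S)$, let $J(F)$ be the set of cubes that it meets. For sets of cubes $I\subseteq J$, let $S_J$ be the part of $S$ in the cubes of $J$, and let $\F(I,J):=\{F: I\subseteq J(F)\subseteq J\}$. Filtering by $|J(F)|$ gives $\B_p(R(S))\leq\sum_J\beta_p(\F(J,J))$, where we need only those $J$ that equal $J(F)$ for a $p$-face $F$. For such $J$ the set $S_J$ is $(p+1,\eta)$-clustered. Each cube lies in $O(1)$ of these sets $J$, so $\sum_J|S_J|=O(|S|)$.

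If $K\in I$, then $\F(I,J)=\F(I-K,J)\setminus\F(I-K,J-K)$, and hence
$$\beta_p(\F(I,J))\leq\beta_p(\F(I-K,J))+\beta_{p-1}(\F(I-K,J-K)).$$
Since $\F(\emptyset,I)=R(S_I)$, iteration yields
$$\beta_p(\F(J,J))\leq\sum_{I\subseteq J}\B_{p-|J\setminus I|}(R(S_I))=O(|S_J|^e),$$
the terms of degree at most $0$ being $O(1)$. Sum over $J$ and use $e\geq1$.
\end{proof}

\section{Results on $M_{p,2}(n)$}
\label{plane}

\begin{theorem}
\label{Plane}
For every $p\geq1$, $M_{p,2}(n)=\Theta(n^{\lceil p/2\rceil})$.
\end{theorem}

The upper bound is new for $p\geq4$. Its proof removes the clusters one by one, each at linear cost. The first lemma selects the cluster and the second removes it. The words above, below, left and right are meant strictly.

\begin{lemma}
\label{Corner}
There are absolute constants $K,\eta_0>0$ with the following property. Let $T\subset\R^2$ be $(m,\eta)$-clustered with $0<\eta\leq\eta_0$, and let distinct clusters be at distance at least $\sigma:=K\sqrt\eta$. If $T$ is not a clique, then there are a cluster $U$, disjoint sets $V,W\subseteq T\setminus U$, and Cartesian coordinates such that the following hold.
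\begin{enumerate}
\item Every point outside $V\cup W$ is within distance $1$ of every point of $U$.
\item The points of $V$ lie below and to the left of all points of $U$. The points of $W$ lie below and to the right of all points of $U$.
\item Let $s,t\in U$ with $t$ above and to the left of $s$. Let $v,v'\in V$ with $v\in N(t)\setminus N(s)$ and $v'\in N(s)\setminus N(t)$. Then every point of $N[v]\setminus N[v']$ belongs to $U$ and lies above and to the left of $s$. The same holds with $W$ for $V$ and right for left.
\end{enumerate}
\end{lemma}
\begin{proof}
We take $K$ large and then $\eta_0$ small. The implied constants in this proof do not depend on $K$.

Call two clusters \textit{partners} if they contain points at distance more than $1$. All distances between partners are then $1+O(\eta)$. Let $U$ be a cluster with the greatest number of partners, and fix $u\in U$. Seen from $u$, two points in partners of $U$ make an angle of at most $\pi/3+O(\eta)$. The angle is $O(\eta)$ if they are in the same cluster, and at least $\sigma/2$ otherwise. If $U$ has one partner, choose coordinates so that a point of the partner is due southwest of $u$. If it has more, let the downward direction from $u$ bisect the angular gap between two consecutive partners. Let $V$ and $W$ be the unions of the partners on the left and on the right. Both coordinates of a point of $V\cup W$ differ from those of $u$ by more than $\eta$, so (1) and (2) hold. If $U$ has at least two partners, then $V$ and $W$ are both nonempty.

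We prove (3) for $V$. For $W$ it is vacuous or follows by reflection. The perpendicular bisector $\ell$ of $vv'$ meets the segment $st$ at an interior point $o$. It also contains the midpoint of $vv'$, which is below and to the left of $o$, so it has positive slope. Since $t$ is closer to $v$ than to $v'$, the vector $v-v'$ points up and to the left. Now let $x\in N[v]\setminus N[v']$. Then $x$ is above $\ell$, while $s$ is below $\ell$.

\smallskip\noindent\textbf{Case 1: $x\in U$.}
If $x$ is not to the left of $s$, then it is above $s$. By (2), $s$ is then at least as close to $v$ as $x$ is, contrary to $v\notin N(s)$. If $x$ is not above $s$, then it is to the left of $s$. It is then at least as close to $v'$ as $s$ is, contrary to $x\notin N[v']$. So $x$ is above and to the left of $s$.

\smallskip\noindent\textbf{Case 2: $x\notin U$.}
We derive a contradiction. The cluster of $v'$ has two partners, namely $U$ and the cluster of $x$. Hence $U$ also has at least two partners, and we may pick $w\in W$. Each of $\|o-v'\|$, $\|o-w\|$ and $\|x-v'\|$ is $1+O(\eta)$.

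Let $f_1$ be the unit vector in the direction of $o-v'$, and let $f_2$ be the unit normal to $f_1$ that points up and to the left. Write $v-v'=\lambda(f_1\sin\phi+f_2\cos\phi)$ with $\lambda=\|v-v'\|$. Then $\cos\phi>0$, and $\|o-v\|=\|o-v'\|$ gives $0<\sin\phi=\lambda/(2\|o-v'\|)<0.6$. We have
$$\langle x-o,v-v'\rangle>0,\qquad\langle x-o,f_1\rangle\leq\|x-v'\|-\|o-v'\|=O(\eta).$$
It follows that $\langle x-o,f_2\rangle\geq-O(\eta)$. On the other hand, $\langle w-o,f_2\rangle<0$ by (2).

With origin $o$ and axes $f_1,f_2$, we therefore have, up to errors $O(\eta)$,
$$v'=(-1,0),\qquad w=(-\cos\alpha,-\sin\alpha),\qquad x=(\cos\gamma-1,\sin\gamma),$$
where $0<\alpha<\pi$, $|\gamma|\leq\pi$ and $\sin\gamma\geq-O(\eta)$. Both $\|w-v'\|$ and $\|x-o\|$ lie between $\sigma-\eta$ and $1+O(\eta)$. Thus $\alpha$ and $|\gamma|$ lie in $[\sigma/2,\pi/2]$, and this forces $\gamma>0$. Consequently
$$\|x-w\|^2=1+2(1-\cos\alpha)(1-\cos\gamma)+2\sin\alpha\sin\gamma+O(\eta)\geq1+\frac{K^2\eta}{8}-O(\eta).$$
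For large $K$ this is impossible, since $T$ has diameter at most $1+2\eta$.
\end{proof}

\begin{lemma}
\label{Dismantle}
In the situation of Lemma \ref{Corner}, there is a sequence of deletions of total cost at most $|T|$ after which exactly one point of $U$ remains.
\end{lemma}
\begin{proof}
We work in rounds. The letters $U,V,W$ refer to the points that remain, and we write $N_V(t):=N(t)\cap V$ and $N_W(t):=N(t)\cap W$. Before each round, delete at no cost any $t\in U$ with $N[t]\subseteq N[t']$ for some other $t'\in U$, until there is none.

Call $s,t\in U$ \textit{$V$-opposed} if neither of $N_V(s),N_V(t)$ contains the other. By (2), one of the two points is then above and to the left of the other. Define \textit{$W$-opposed} similarly. Suppose that $A\subseteq U$ contains no opposed pair of either kind. By (1) and the free deletions, $A$ can be listed as $t_1,\ldots,t_j$ with
\begin{equation}
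\label{chain}
N_V(t_1)\subseteq\cdots\subseteq N_V(t_j),\qquad N_W(t_1)\supseteq\cdots\supseteq N_W(t_j).
\end{equation}
For any $i\leq j$, deleting $t_i,t_{i-1},\ldots,t_2$ in turn, each by way of its predecessor, costs $|N_V(t_i)\setminus N_V(t_1)|$ in total. If $U$ has no opposed pair, we do this with $A=U$ and $i=j$, and stop. This last round costs at most $|V|$.

Otherwise choose an opposed pair whose lower point $s$ is as high as possible. By symmetry assume that it is $V$-opposed. Let $A$ be the set of points of $U$ above and to the left of $s$. By the choice of $s$, the set $A$ has no opposed pair, so we list it as in \eqref{chain}. By (2), $N_W(t_1)\subseteq N_W(s)$. Some point of $A$ is $V$-opposed to $s$, so $N_V(s)\not\subseteq N_V(t_1)$.

Let $i$ be the largest index with $N_V(t_i)\cap N_V(s)=N_V(t_1)\cap N_V(s)$. There is a point $v'\in N_V(s)$ whose non-neighbors in $A$ are exactly $t_1,\ldots,t_i$. Indeed, take $v'\in N_V(s)\cap N_V(t_{i+1})\setminus N_V(t_i)$ if $i<j$, and $v'\in N_V(s)\setminus N_V(t_1)$ if $i=j$. Delete $t_i,\ldots,t_2$ as above, and then delete $t_1$ by way of $s$. By the choice of $i$, the cost is
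$$|N_V(t_i)\setminus N_V(t_1)|+|N_V(t_1)\setminus N_V(s)|=|Z|,\quad\text{where }Z:=N_V(t_i)\setminus N_V(s).$$
For $v\in Z$, property (3) with $t=t_i$ shows that $N[v]\setminus N[v']$ was contained in $A$, and hence in $\{t_1,\ldots,t_i\}$. These points are gone. So we may delete all of $Z$ by way of $v'$ at no cost, and this ends the round.

Each such round shrinks $U$, keeps $s$, and costs the number of points that it removes from $V\cup W$. Together with the last round, the total is at most the original size of $V\cup W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Plane}]
For the upper bound we use induction on $p$, so that $B_q(n)=O(n^{\lceil q/2\rceil})$ for $-1\leq q<p$. Choose $\eta>0$ so small that $p$ applications of the map $\eta\mapsto2\eta+K\sqrt\eta$ keep it below $\eta_0$. Let $T$ be $(p+1,\eta)$-clustered with $n$ points. Whenever two clusters are at distance less than $K\sqrt\eta$, merge them and replace $\eta$ by $2\eta+K\sqrt\eta$. After at most $p$ merges, the clusters are separated as in Lemma \ref{Corner}.

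Let $1\leq q\leq p$. If $T$ is a clique, then $\B_q(R(T))=0$. If not, apply Lemma \ref{Dismantle} and then remove the last point of $U$. By Lemma \ref{Link}, the remaining set $T'$ satisfies
$$\B_q(R(T))\leq\B_q(R(T'))+nB_{q-2}(n)+B_{q-1}(n)=\B_q(R(T'))+O(n^{\lceil q/2\rceil}).$$
The set $T'$ has fewer clusters, and they are still separated. After at most $p+1$ such steps we obtain $\B_q(R(T))=O(n^{\lceil p/2\rceil})$, and Lemma \ref{Local} applies.

For the lower bound, let $k:=\lceil p/2\rceil$. For odd $p$ the example is that of \cite{Goff}. Take $k$ diameters of a circle of diameter $1$. Replace the pair of endpoints of each by $r$ of its translates, through distinct tiny vectors perpendicular to the diameter. Each diameter gives two simplices connected by a matching of $r$ edges, a complex with $\B_1=r-1$. Points from different diameters are adjacent, so $\B_{2k-1}\geq(r-1)^k$. For even $p$, add the endpoints of one more diameter, slightly lengthened. This suspends the complex.
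\end{proof}

\section{Results on second homology}
\label{Hom2}

\begin{theorem}
\label{M2d}
For every $d\geq2$, $M_{2,d}(n)=O(n^{2-1/d})$. For every $d\geq4$, $M_{2,d}(n)=\Omega(n^{2-2/(\lfloor d/2\rfloor+1)})$.
\end{theorem}

The lower bound is a special case of Theorem \ref{Lower}. It gives $n^{4/3}$ in $\R^4$, and it exceeds Goff's $n^{3/2}$ for $d\geq8$. For the upper bound we use Haussler's packing lemma, much as it is used for incidence problems in \cite{FPSSZ}.

\begin{lemma}[{\cite{Haussler}, \cite[Lemma 5.14]{MatDisc}}]
Let $d>1$. Suppose that a family of subsets of an $n$-set has at most $Cm^d$ distinct traces on each $m$-subset, for all $m\geq1$, and that any two members have symmetric difference larger than $\delta$, where $1\leq\delta\leq n$. Then the family has $O_{C,d}((n/\delta)^d)$ members.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem \ref{M2d}]
Let $T$ be $(3,1)$-clustered with $n$ points, $n$ large. Some cluster has at least $n/3$ points. An arrangement of $m$ unit spheres in $\R^d$ has $O(m^d)$ cells, so the sets $N[u]$ have $O(m^d)$ traces on any $m$ points. By the packing lemma, the large cluster contains $u\neq u'$ with $|N[u]\setminus N[u']|=O(n^{1-1/d})$. Delete $u$ by way of $u'$, and repeat until $O(1)$ points remain. Lemma \ref{Link} gives $\B_q(R(T))=O(n^{2-1/d})$ for $q=1,2$, and Lemma \ref{Local} applies.
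\end{proof}

Next we treat dimension three.

\begin{theorem}
\label{M23}
$M_{2,3}(n)=\Omega(n\log n/\log\log n)$.
\end{theorem}

We realize the incidences between the points and the axis-parallel lines of a grid. Graphs of this kind are known to arise from points and rectangles \cite{BCSTT,Chazelle}. Graphs of the same density without $4$-cycles arise from points and halfspaces in $\R^4$, but not in $\R^3$ \cite{HMST}. We gain the missing dimension from the curvature of the balls, by placing the points near the two linked circles used in \cite{EP}.

\begin{lemma}
\label{Laminar}
Let $Q$ be a finite set of integers. Let $\mathcal L$ be a family of nonempty subsets of $Q$, any two nested or disjoint, that contains $Q$ and all singletons. Let $\mathcal I$ be a finite family of bounded intervals of integers, and let $\tau_0\in\R$. Then there are affine functions $g_x:\R\to\R$ for $x\in Q$, and a triple $(\tau,\alpha,b)$ with $\tau>\tau_0$ for each $(A,I)\in\mathcal L\times\mathcal I$, such that
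\begin{equation}
\label{model}
\tau^2(x-\alpha)^2+g_x(\tau)-b
\end{equation}
is negative for $x\in A\cap I$ and positive for all other $x\in Q$.
\end{lemma}
\begin{proof}
We use induction on $|Q|$, and first handle the pairs with $A\neq Q$. If $|Q|=1$ there are none, and we take $g_x=0$. Otherwise the maximal members $A_1,\ldots,A_k$ of $\mathcal L\setminus\{Q\}$ partition $Q$. Apply the lemma to each $A_i$ in turn, raising $\tau_0$ each time. The values of $\tau$ used for $A_i$ then lie in a compact interval $J_i$, with $J_1<\cdots<J_k$.

Choose affine functions $\ell_i$ such that $\ell_i<\ell_j$ on $J_i$ whenever $j\neq i$. The pieces of a concave piecewise linear function with one breakpoint in each gap will do. Add $\lambda\ell_i$ to $g_x$ for $x\in A_i$, and add $\lambda\ell_i(\tau)$ to $b$ in each triple used for $A_i$. For such a triple, \eqref{model} is unchanged on $A_i$, and it is positive on $Q\setminus A_i$ when $\lambda$ is large.

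The functions $g_x$ are now fixed. For $A=Q$, let $\alpha$ be the midpoint of $I$, let $b=\tau^2|I|^2/4$, and take $\tau$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M23}]
Let $t\geq3$, and write the elements of $Q=\{0,\ldots,t^t-1\}$ with $t$ digits in base $t$. A \textit{line} is a set of $t$ elements that agree in all digits but one. There are $t^t$ lines. The point-line incidence graph $G$ has $t^{t+1}$ edges and no $4$-cycle. The sets obtained by prescribing some number of final digits form a family $\mathcal L$ as in Lemma \ref{Laminar}. Each line is the intersection of a member of $\mathcal L$ with an interval, given by its initial digits. So the lemma assigns a triple $(\tau,\alpha,b)$ to each line.

Write $g_x(\tau)=y_x\tau+z_x$. For small $\epsilon>0$, represent the element $x$ and the line with triple $(\tau,\alpha,b)$ by
\begin{align*}
u&=\big(\sin\epsilon x,\ -\tfrac14\epsilon^3y_x,\ 1-\cos\epsilon x-\tfrac14\epsilon^4z_x\big),\\
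v&=\big(\tfrac12\epsilon^3\tau^2\alpha,\ \sin\epsilon\tau,\ \cos\epsilon\tau+\tfrac14\epsilon^4(\tau^2\alpha^2-b)\big).
\end{align*}
From the identity $\sin^2\theta+\sin^2\psi+(\cos\theta+\cos\psi-1)^2=1+2(1-\cos\theta)(1-\cos\psi)$ we obtain, as $\epsilon\to0$,
$$\|u-v\|^2=1+\tfrac12\epsilon^4\big(\tau^2(x-\alpha)^2+g_x(\tau)-b\big)+O(\epsilon^6).$$
For small $\epsilon$, the points $u$ thus form a clique $U$, the points $v$ form a clique $V$, and the graph between them is $G$.

Let $\Gamma_1$ consist of the faces of $R(U\cup V)$ with at most one vertex in $V$, and $\Gamma_2$ of those with at most one vertex in $U$. Since $G$ has no $4$-cycle, $\Gamma_1\cup\Gamma_2=R(U\cup V)$. Each $\Gamma_i$ is a simplex with cones attached along nonempty faces, and so is contractible. Also $\Gamma_1\cap\Gamma_2=G$. The Mayer-Vietoris sequence gives $\B_2(R(U\cup V))=\B_1(G)\geq(t-2)t^t$.

Given $n$, take the largest $t$ with $2t^t\leq n$, and use $\lfloor n/(2t^t)\rfloor$ distant copies of $U\cup V$. Then $\B_2\geq(t-2)n/4$, and $t\sim\log n/\log\log n$.
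\end{proof}

\section{Results on higher homology}
\label{Hom3}

\begin{theorem}
\label{Main}
There are absolute constants $c,C>0$ such that for all $p,d\geq2$,
$$\Omega\big(n^{p-C\min\{p^3/d,\ p/d^{1/3}\}}\big)\leq M_{p,d}(n)\leq O\big(n^{p-c\min\{p^2/d,\ p/d^{1/2}\}}\big).$$
\end{theorem}

We deduce this at the end of the section from two more precise theorems. Set $D:=d+1$.

\begin{theorem}
\label{Upper}
Let $p\geq1$ and $\epsilon_p:=\min\{1/2,(p-1)^2/(4D)\}$. Then
\begin{enumerate}
\item $M_{p,d}(n)=O(n^{p-\epsilon_p})$,
\item $M_{p,d}(n)=O\big(n^{(p+1)(1-1/(4\sqrt D))}\big)$.
\end{enumerate}
\end{theorem}

Say that a point \textit{splits} a set if it is within distance $1$ of some but not all points of the set.

\begin{lemma}
\label{Cut}
Let $T\subset\R^d$ be finite, let $X_1,\ldots,X_L\subseteq T$, and let $r\geq1$. Then $T$ has a partition into $O((Lr)^D)$ parts such that, for every $l$, each part is split by at most $|X_l|/r$ points of $X_l$.
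\end{lemma}
\begin{proof}
We use the cutting theorem \cite{CF,MatCut}: given finitely many weighted hyperplanes in $\R^D$ and $\rho\geq1$, space can be covered by $O(\rho^D)$ closed, possibly unbounded simplices, such that the hyperplanes meeting the interior of any one of them carry at most a fraction $1/\rho$ of the total weight.

Choose $\lambda>1$ smaller than every distance in $T$ that exceeds $1$, and lift $u\in T$ to $(u,\|u\|^2)\in\R^D$. For $v\in T$, the equation $\|u-v\|^2=\lambda^2$ defines a hyperplane in $\R^D$. It strictly separates the lifts of the points of $N[v]$ from the other lifts. Give it weight $\sum_{l:v\in X_l}1/|X_l|$, and take $\rho=Lr$. Assign each point of $T$ to one simplex that contains its lift. If $v$ splits a part, then its hyperplane meets the interior of that simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Upper}]
By Lemma \ref{Local}, it is enough to bound $\B_p(R(T))$ when $T$ has $n$ points, has diameter at most $3$, and is a union of $O(1)$ cliques. The bounds increase with $p$, so lower degrees are covered as well.

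\smallskip\noindent\textbf{Part (1).}
We use induction on $p$. The case $p=1$ is the bound $B_1(n)=O(n)$. Let $p\geq2$ and $r:=n^{1/(2D)}$. Refining a partition from Lemma \ref{Cut}, we divide $T$ into $O(\sqrt n)$ cliques, each with at most $\sqrt n$ points and each split by at most $n/r$ points. Order these cliques and filter by the last one that a face meets.

Consider the level of a clique $\Delta$. Among the points of earlier cliques, let $X$ be those that split $\Delta$, and let $Y$ be those adjacent to all of $\Delta$. The level consists of the faces in $\Delta\cup X\cup Y$ that meet $\Delta$. Filter those that miss $Y$ by their last vertex in $\Delta$. Since $|\Delta\cup X|\leq2n/r$, they contribute at most $|\Delta|B_{p-1}(2n/r)$.

Filter the faces $F$ that meet $Y$ by $|F\cap X|$. Each resulting chain complex is a direct sum over the sets $G=F\cap X$. The summand for $G$ is the tensor product of the unaugmented chain complexes of the simplex on $\Delta\cap N(G)$ and of $R(Y\cap N(G))$, shifted by $|G|+1$. It contributes nothing if $|G|\geq p$, and otherwise at most $1+B_{p-1-|G|}(n)=O(n^{p-1-|G|})$. The sum over $G$ is $O(n^{p-1})$. Summing over $\Delta$, we get
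$$\B_p(R(T))\leq nB_{p-1}(2n/r)+O(n^{p-1/2}).$$
By induction, the first term is $O(n^e)$ with
$$e=p-\epsilon_{p-1}-\frac{p-1-\epsilon_{p-1}}{2D}\leq p-\epsilon_{p-1}-\frac{2p-3}{4D}\leq p-\epsilon_p.$$

\smallskip\noindent\textbf{Part (2).}
Let $r:=n^{1/(4D)}$. We build a rooted tree of depth at most $p+2$. A node at depth $k$ is a sequence $(\Delta_1,\ldots,\Delta_k)$ of disjoint cliques, together with a \textit{reservoir} of further points, each of which has a neighbor in every $\Delta_i$. The \textit{type} of a reservoir point is the set of indices $i$ for which it splits $\Delta_i$. We maintain the condition that at most $n/r^{|I|}$ reservoir points have type $I$. The root is the empty sequence with reservoir $T$.

At a node of depth $k\leq p+1$, apply Lemma \ref{Cut} to the reservoir and its $2^k$ type classes. Refine the parts into cliques of a single type with at most $\sqrt n$ points. This can be done so that the number of cliques of type $I$ is
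\begin{equation}
\label{count}
O\big(r^D+\sqrt n\,r^{-|I|}\big)=O\big(\sqrt n\,r^{-\min\{|I|,D\}}\big).
\end{equation}
Order these cliques. Each of them, $\Delta$, gives a child $(\Delta_1,\ldots,\Delta_k,\Delta)$, whose reservoir consists of the points of earlier cliques that have a neighbor in $\Delta$. At most a fraction $1/r$ of each type class splits $\Delta$, so the condition on types persists.

For a node $\nu$, let $\mathcal C_\nu$ consist of the faces that meet every $\Delta_i$ and lie in the union of the $\Delta_i$ and the reservoir. Let $\mathcal P_\nu$ consist of those that miss the reservoir. If $\mathcal C_\nu\setminus\mathcal P_\nu$ is filtered by the last clique met, then the levels are the families $\mathcal C_\mu$ of the children $\mu$. At depth $p+2$ these have no $p$-faces. Hence $\B_p(R(T))\leq\sum_\nu\beta_p(\mathcal P_\nu)$, summed over the nodes of depth $k\leq p+1$.

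Fix such a node, and let $I_j\subseteq\{1,\ldots,j-1\}$ be the type of $\Delta_j$. If $i<j$ and $i\notin I_j$, then $\Delta_i\cup\Delta_j$ is a clique. Let $L:=\lceil\sqrt D\rceil\leq D$, and let $b$ be the number of indices with $|I_j|\geq L$. Color the other indices greedily with $L$ colors, so that $j$ differs from all colored members of $I_j$. A largest color class $A$ has $|A|\geq(k-b)/L$, and $\bigcup_{i\in A}\Delta_i$ is a clique.

Filter $\mathcal P_\nu$ by the size of the part $G$ of a face outside this clique. The summand for $G$ is a shifted tensor product of the unaugmented chain complexes of the simplices on $\Delta_i\cap N(G)$, $i\in A$. Its homology is zero, or is one-dimensional and lies in degree $|G|+|A|-1$. So $\beta_p(\mathcal P_\nu)$ is at most the number of sets $G$ of size $p+1-|A|$, which is $O(n^{(p+1-|A|)/2})$.

There are $O(1)$ sequences $(I_1,\ldots,I_k)$. By \eqref{count}, each of them occurs at $O(n^{k/2-bL/(4D)})$ nodes. Its total contribution is therefore $O(n^e)$, where
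$$e=p+1-\frac{p+1-k}{2}-\frac{k-b}{2L}-\frac{bL}{4D}\leq(p+1)\Big(1-\frac1{4\sqrt D}\Big).$$
The last step uses that $1/2$, $1/(2L)$ and $L/(4D)$ are all at least $1/(4\sqrt D)$.
\end{proof}

We turn to the lower bound.

\begin{theorem}
\label{Lower}
Let $q\geq2$, $m\geq1$ and $d\geq q(m+1)$. Put
$$e(0):=0,\qquad e(h):=h-\frac{h(h-1)}{m+2h-2}\quad(h\geq1).$$
If $p+1=\sum_l(h_l+1)$ with $0\leq h_l\leq q$, then $M_{p,d}(n)=\Omega(n^{\sum_le(h_l)})$. In particular, if $p\geq2$ and $d\geq2p$, then
$$M_{p,d}(n)=\Omega\Big(n^{p-\frac{p(p-1)}{\lfloor d/p\rfloor+2p-3}}\Big).$$
\end{theorem}

The construction rests on a multipartite graph in which any $h$ vertices of a transversal $(h+1)$-clique determine the last one. For $h=2$, dense graphs of this kind go back to Behrend \cite{Behrend} and Ruzsa and Szemer\'edi \cite{RS}. For general $h$ they are due to Gowers and Janzer \cite{GJ}, and we take from them the idea of forcing the vectors of a clique to sum to zero. Our version uses lattice points and one-sided inequalities, so that it can be realized by distances.

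Fix $h\geq0$, $m\geq1$ and a constant $A$ that is large in terms of $h$ and $m$. Let $k\geq1$. For $0\leq i\leq h$, let $Y_i$ be a copy of the set of tuples $(x,(t_j)_{j\neq i})$, with $j$ ranging over $\{0,\ldots,h\}\setminus\{i\}$, such that
$$x\in\mathbb Z^m,\quad\|x\|_\infty\leq hk,\quad t_j\in\mathbb Z,\quad|t_j|\leq Ak^2,\quad\sum_{j\neq i}t_j=-\|x\|^2.$$
The graph $G_h$ has vertex set $Y_0\sqcup\cdots\sqcup Y_h\sqcup\{c_0,\ldots,c_h\}$. Each $Y_i$ is a clique. The vertex $c_i$ is adjacent to all other vertices outside $Y_i$ and to none in $Y_i$. For $i\neq j$, the vertices $(x,t)\in Y_i$ and $(x',t')\in Y_j$ are adjacent exactly when
\begin{equation}
\label{adj}
2\langle x,x'\rangle\leq t_j+t'_i.
\end{equation}
Note that $G_0$ consists of two nonadjacent vertices.

\begin{lemma}
\label{Graph}
For $h\geq1$, the graph $G_h$ has $O(k^{m+2h-2})$ vertices, and $\B_h(X(G_h))\geq k^{mh+h(h-1)}$.
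\end{lemma}
\begin{proof}
The first claim is clear. A \textit{transversal} is a clique $\{y_0,\ldots,y_h\}$ with $y_i=(x_i,(t_{ij})_j)\in Y_i$. Summing \eqref{adj} over the pairs of a transversal gives $\|x_0+\cdots+x_h\|^2\leq0$. Hence
\begin{equation}
\label{rigid}
x_0+\cdots+x_h=0,\qquad t_{ij}+t_{ji}=2\langle x_i,x_j\rangle\quad(i\neq j).
\end{equation}
Any $h$ of the $y_i$ thus determine the remaining one. Since $c_i$ is not adjacent to $y_i$, every transversal is a maximal face.

To count transversals, choose $x_1,\ldots,x_h\in\{1,\ldots,k\}^m$, and choose $t_{ij}\in\{1,\ldots,k^2\}$ for $1\leq i<j\leq h$. The remaining entries are determined by \eqref{rigid} and the sum conditions for $Y_1,\ldots,Y_h$, and they lie in the permitted ranges if $A$ is large. By \eqref{rigid}, the sum of all $t_{ij}$ is $-\sum_i\|x_i\|^2$, so the sum condition for $Y_0$ holds too. This gives $k^{mh+h(h-1)}$ transversals.

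Each transversal, together with $c_0,\ldots,c_h$, induces the boundary of a cross-polytope, and so supports an $h$-cycle. That cycle contains the given transversal and no other. A boundary has coefficient zero on every maximal face, so these cycles are independent in homology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lower}]
We realize the join of the complexes $X(G_{h_l})$ in $\R^q\otimes\R^{m+1}$. Let $a_0,\ldots,a_q\in\R^q$ be the vertices of a regular simplex with unit edges, centered at the origin. Then
$$\|a_i\|^2=\rho^2:=\frac{q}{2(q+1)},\qquad\langle a_i,a_j\rangle=-\kappa:=-\frac1{2(q+1)}\quad(i\neq j).$$
As $q\geq2$, we have $1/2<\rho<1$, so $\lambda_0:=1/\rho-1$ lies in $(0,1)$. Choose distinct unit vectors $z_l\in\R^{m+1}$ with positive inner products, and consider the points $a_i\otimes z_l$ and $-\lambda_0a_i\otimes z_l$. For $\theta=\langle z_l,z_{l'}\rangle\in(0,1]$ and $i\neq j$,
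\begin{align*}
\|a_i\otimes z_l-a_j\otimes z_{l'}\|^2&=2\rho^2+2\kappa\theta\leq1,\\
\|a_i\otimes z_l+\lambda_0a_i\otimes z_{l'}\|^2&=\rho^2(1+\lambda_0^2+2\lambda_0\theta)\leq1,\\
\|a_i\otimes z_l-a_i\otimes z_{l'}\|^2&=2\rho^2(1-\theta)<1,\\
\|a_i\otimes z_l+\lambda_0a_j\otimes z_{l'}\|^2&=\rho^2(1+\lambda_0^2)-2\lambda_0\kappa\theta<1.
\end{align*}
Equality holds in the first two lines only for $l=l'$. The distances among the points $-\lambda_0a_i\otimes z_l$ are at most $\lambda_0$.

Place the vertex $c_i$ of the $l$-th graph at $-\lambda a_i\otimes z_l$, with $\lambda$ slightly larger than $\lambda_0$. We will place the set $Y_i$ of that graph very near $a_i\otimes z_l$. Then all adjacencies are as required, except possibly those between $Y_i$ and $Y_j$ in the same graph.

To arrange these, fix $l$ and identify $\R^m$ isometrically with $z_l^\perp$. The vectors $a_i-a_j$, $j\neq i$, are linearly independent. So for $(x,t)\in Y_i$ we can choose $\xi\in\R^q$ with
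$$2\langle a_i-a_j,\xi\rangle=-\rho^2\|x\|^2-\kappa\big(t_j+\tfrac14\big)\qquad(0\leq j\leq h_l,\ j\neq i).$$
Place $(x,t)$ at $(a_i+\epsilon^2\xi)\otimes z_l+\epsilon\,a_i\otimes x$. Distinct tuples give distinct points. As $\epsilon\to0$, the squared distance between $(x,t)\in Y_i$ and $(x',t')\in Y_j$ is
\begin{multline*}
1+\epsilon^2\big(2\langle a_i-a_j,\xi-\xi'\rangle+\rho^2\|x\|^2+\rho^2\|x'\|^2+2\kappa\langle x,x'\rangle\big)+O(\epsilon^4)\\
=1+\kappa\epsilon^2\big(2\langle x,x'\rangle-t_j-t'_i-\tfrac12\big)+O(\epsilon^4).
\end{multline*}
For small $\epsilon$, this is at most $1$ exactly when \eqref{adj} holds.

For each $h_l\geq1$, take the parameter $k$ to be a small constant times $n^{1/(m+2h_l-2)}$, so that there are at most $n$ points in all. By Lemma \ref{Graph}, the $l$-th complex has $\B_{h_l}=\Omega(n^{e(h_l)})$, and this holds also for $h_l=0$. The K\"unneth formula gives the first claim. For the second, use one graph with $h=q=p$ and $m=\lfloor d/p\rfloor-1$.
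\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
If $p+1\geq8\sqrt D$, then the exponent in Theorem \ref{Upper}(2) is at most $p-p/(8\sqrt D)$. Otherwise $\epsilon_p\geq p^2/(128D)$. Since $D\leq3d/2$, the upper bound holds with $c=1/200$.

We prove the lower bound with $C=6$. If $p\leq d^{1/3}$, then the second claim of Theorem \ref{Lower} gives an exponent of at least $p-p^3/d$. Suppose that $p>d^{1/3}$. For $d<8$ the claimed exponent is negative, so let $d\geq8$. Take $q=\lfloor d^{1/3}\rfloor$ and $m=\lfloor d/q\rfloor-1\geq q^2-1$. Then $e(h)\geq h-1$ for $0\leq h\leq q$. Write $p+1$ as a sum of $s=\lceil(p+1)/(q+1)\rceil\leq3p/d^{1/3}$ positive integers that are at most $q+1$. Theorem \ref{Lower} gives an exponent of at least $p+1-2s\geq p-6p/d^{1/3}$.
\end{proof}

Theorem \ref{Main} leaves open whether, for large $d$, the saving in the exponent is closer to $p^2/d$ or to $p^3/d$. For $p=2$, the savings in the two bounds of Theorem \ref{M2d} differ by a factor of less than $4$ when $d\geq4$. We also do not know whether $M_{2,3}(n)=n^{1+o(1)}$.

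\section{Quasi-Rips complexes}
\label{quasi}
Fix $0<\alpha<1$. A \textit{quasi-Rips complex} on $S$ \cite{Planar} is the clique complex of any graph on $S$ that contains all pairs at distance at most $\alpha$ and no pair at distance more than $1$. Let $M^\alpha_{p,d}(n)$ be the largest $p$-th Betti number of such a complex on at most $n$ points of $\R^d$. Goff \cite{Goff} related the case $p=2$ to the Ruzsa-Szemer\'edi problem, which gives $M^\alpha_{2,d}(n)=n^{2-o(1)}$ for $d\geq2$. The graphs $G_h$ extend this to every degree.

\begin{theorem}
If $d\geq p\geq2$, then $M^\alpha_{p,d}(n)=n^{p-o(1)}$.
\end{theorem}
\begin{proof}
Any subset of a unit ball is a union of a bounded number of sets of diameter at most $\alpha$. So induced subcomplexes of vertex links have bounded $\B_0$, and the first inequality of Lemma \ref{Link}, which holds for all clique complexes, gives the upper bound $O(n^p)$ by induction on $p$.

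The vertex set of $G_p$ is the union of the $p+1$ cliques $Y_i\cup\{c_{i+1}\}$, with indices taken mod $p+1$. Place these cliques very near the vertices of a regular simplex in $\R^d$ with edge length $(1+\alpha)/2$. All distances between different cliques then lie in $(\alpha,1)$, so $X(G_p)$ is a quasi-Rips complex for every value of $m$. Lemma \ref{Graph} gives $M^\alpha_{p,d}(n)=\Omega(n^{p-p(p-1)/(m+2p-2)})$, and $m$ is arbitrary.
\end{proof}

Thus the power saving in Theorem \ref{Main} depends on the exact distance threshold, and not only on the packing properties of $\R^d$.

\end{document}
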